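# A short proof that Liouvillian integrable systems have a Darboux Jacobi multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of X. Zhang's extension of Singer's theorem: a polynomial vector field on $\mathbb C^n$ with $n-1$ independent Liouvillian first integrals has a Darboux Jacobi multiplier. The proof rests on one lemma about Puiseux series and works for rational forms of any degree. It also closes a gap in the original argument. A separate example shows that the companion statement, that $n-1$ independent Darboux multipliers imply Liouvillian integrability, is false.

## 1. Introduction

Let $K=\mathbb C(x_1,\dots,x_n)$. A *differential field* is a field $F\supseteq K$ with commuting derivations $\partial_1,\dots,\partial_n$ that extend the partial derivatives. A *form over $F$* is a differential form in $dx_1,\dots,dx_n$ with coefficients in $F$, and $da=\sum\partial_i a\,dx_i$. Derivations extend uniquely to algebraic extensions. In particular, Galois automorphisms commute with $d$.

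A *Liouvillian extension* is the top of a tower of differential fields $K=K_0\subset\dots\subset K_r$. Each step is either finite algebraic, or adjoins a transcendental $t$ such that $dt$ or $dt/t$ is a form over the preceding field. This is the definition in [7], and we make no assumption on constants. Finitely many Liouvillian functions lie in one such extension, obtained by concatenating their towers.

Elements $H_1,\dots,H_m$ are *independent* if $dH_1\wedge\dots\wedge dH_m\ne0$. A *Darboux function* is a function $e^g\prod f_j^{c_j}$ with $g\in K$, $f_j\in K^*$ and $c_j\in\mathbb C$. After factoring, the $f_j$ may be taken to be irreducible polynomials. We call $H$ a *first integral* of a form $\Omega$ if $dH\wedge\Omega=0$.

**Theorem 1.** *Let $\Omega\neq0$ be an $m$-form over $K$ with $m$ independent first integrals in a Liouvillian extension of $K$. Then $d(J\Omega)=0$ for some Darboux function $J$.*

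**Corollary 2** ([7, Theorem 1.2]). *If a polynomial vector field $X$ on $\mathbb C^n$ has $n-1$ independent Liouvillian first integrals, then it has a Darboux Jacobi multiplier, that is, a Darboux function $J$ with $\operatorname{div}(JX)=0$.*

*Proof.* If $X=0$, take $J=1$. Otherwise put $V=dx_1\wedge\dots\wedge dx_n$ and $\Omega=\iota_XV$. Then $dH\wedge\Omega=X(H)\,V$ and $d(J\Omega)=\operatorname{div}(JX)\,V$. ∎

### Earlier work

For $n=2$, the corollary is due to Singer [6], with the Darboux form of the multiplier due to Christopher [4]. Żołądek [8] extended Singer's theorem to 1-forms in $n$ variables, which is the case $m=1$ of Theorem 1.

Aziz, Christopher, Pantazi and Walcher [2] gave a short proof of that case. Using Puiseux series, they also described vector fields with *one* Liouvillian first integral. Kumbhakar, Sahu and Srinivasan [5] reproved and extended the latter result by differential Galois theory. These results do not give Corollary 2 for $n\ge3$.

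The only argument I know for Corollary 2 in all dimensions is Zhang's [7], which I cite from its arXiv version. It has three parts:

1. A determinant computation produces a Liouvillian multiplier $M$.
2. The form $dM/M$ is pushed down the tower, with a separate case for each kind of step.
3. The resulting closed rational form is integrated by comparing partial fraction expansions.

The second part has a gap. It uses only the existence of $M$, and Proposition 5 below gives a vector field with a Liouvillian multiplier but no Darboux multiplier.

### What is new

Sections 2 and 3 give a complete proof of Theorem 1, hence of Corollary 2. It has no determinant identity, no distinction between integrals and exponentials, and no recursion among partial fraction coefficients. Beyond basic field theory, it uses only the well-ordering theorem and the Newton–Puiseux theorem.

The new idea is to replace the given tower by one in which an element is adjoined only when a first-order linear equation has no solution at all. A single lemma shows both that the first integrals can be moved into this new tower and that the multiplier descends through it.

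Section 4 is not needed for the proof. Besides exhibiting the gap, it disproves the other theorem of [7] (Theorem 1.1), which asserts that $n-1$ independent Darboux multipliers yield $n-1$ independent Liouvillian first integrals.

Some ingredients are borrowed. Descent by constant terms and traces comes from [4, 6], and the use of Puiseux series from [2]. Lemma 3 is in the spirit of the lifting of linear surjectivity from residue fields, known for one derivation [1]. Step 4 is a shortened proof of a known fact; see [2, Theorem 2], [3], [4] and [7].

## 2. Linear equations over Puiseux series

An *equation over $F$* will always mean an integrable first-order linear equation for an unknown $v$:
$$
dv=v\theta+\eta,\qquad\text{where}\quad d\theta=0,\quad d\eta=\theta\wedge\eta, \tag{1}
$$
and $\theta,\eta$ are 1-forms over $F$. A closed 1-form $\theta$ is *obstructed over $F$* if some equation (1) over $F$ with this $\theta$ has no solution in $F$. The solution $v=0$ is allowed when $\eta=0$.

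Let $F$ be algebraically closed, and let $dt=t\lambda+\mu$ be an equation over $F$. Its *series field* is
$$
F'=\bigcup_{N\ge1}F((t^{-1/N})),
$$
where $t$ is an indeterminate and $d$ acts termwise by
$$
d(at^q)=(da+qa\lambda)\,t^q+qa\mu\,t^{q-1}\qquad(a\in F,\ q\in\mathbb Q). \tag{2}
$$
The Newton–Puiseux theorem states that $F'$ is algebraically closed.

For an element or form $\omega$ over $F'$, write $\omega_q$ for the coefficient of $t^q$. Write $\deg\omega$ for the largest exponent that occurs, with $\deg0=-\infty$. By (2), $d$ does not raise degrees.

The derivations of $F'$ commute. Indeed, each commutator kills $F$, and kills $t$ by integrability. It therefore kills every monomial, hence every series.

**Lemma 3.** *If $\theta$ is obstructed over $F'$, then $\theta_0-q\lambda$ is obstructed over $F$ for some $q\in\mathbb Q$.*

*Proof.* Suppose that no $\theta_0-q\lambda$ is obstructed over $F$. We solve an arbitrary equation $dv=v\theta+\eta$ over $F'$.

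Choose $N$ so that all exponents of $\theta$ and $\eta$ lie in $\frac1N\mathbb Z$. We may assume $\eta\ne0$, and we put $q=\deg\eta$. We first find a monomial $u$, with exponent in $\frac1N\mathbb Z$ and at most $q$, such that $du-u\theta$ has the same leading term as $\eta$.

- Suppose $p=\deg\theta>0$. The coefficient of $t^{p+q}$ in $d\eta=\theta\wedge\eta$ gives $\theta_p\wedge\eta_q=0$. So $\eta_q=-a\theta_p$ for some $a\in F$. Take $u=at^{q-p}$.

- Suppose $\deg\theta\le0$. The coefficients of $t^0$ in $d\theta=0$ and of $t^q$ in $d\eta=\theta\wedge\eta$ give
$$d\theta_0=0,\qquad d\eta_q=(\theta_0-q\lambda)\wedge\eta_q.$$
So $da=a(\theta_0-q\lambda)+\eta_q$ is an equation over $F$. By assumption it has a solution $a\in F$. Take $u=at^q$.

The remainder $\tilde\eta=\eta-(du-u\theta)$ again satisfies $d\tilde\eta=\theta\wedge\tilde\eta$. Its exponents lie in $\frac1N\mathbb Z$, and its degree is at most $q-1/N$. Repeat with $\tilde\eta$ in place of $\eta$. Either the remainder becomes zero or the degrees tend to $-\infty$. In both cases the sum of the monomials $u$ lies in $F'$ and solves the equation. ∎

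Call a differential field *full* if it is algebraically closed and has no obstructed forms. In a full field every closed 1-form is exact: take $\theta=0$ in (1). By Lemma 3, every series field over a full field is full.

## 3. Proof of Theorem 1

### Step 1. Construct a full field $R$

Given an algebraically closed differential field $F$, well-order the equations over $F$ and run through them. If the current equation has no solution in the current field, replace that field by the series field of the equation. At limit stages take unions. Call the result $F^+$.

The union $R$ of $\overline K\subseteq\overline K^{+}\subseteq\overline K^{++}\subseteq\cdots$ is full, since each equation over $R$ is defined over one of these fields and solved in the next.

Omitting repetitions, we have obtained $R$ as the last term of a well-ordered chain $(F_\nu)$. Here $F_0=\overline K$, limit terms are unions, and

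$(*)$ $\quad F_{\nu+1}$ is the series field of an equation $dt=t\lambda+\mu$ with $\lambda$ obstructed over $F_\nu$.

### Step 2. There are $m$ independent first integrals in $R$

Let $K_0\subset\dots\subset K_r$ be the given Liouvillian tower. We embed it, step by step, in a tower of full fields $R=R_0\subseteq\dots\subseteq R_r$. Suppose that $K_i\subseteq R_i$.

If $K_{i+1}/K_i$ is algebraic, then $K_{i+1}$ embeds in $R_{i+1}:=R_i$.

Otherwise $K_{i+1}=K_i(t)$ with $dt=t\lambda+\mu$, and this equation is integrable because $d(dt)=0$. Choose a solution $v\in R_i$, and let $R_{i+1}$ be the series field of $ds=s\lambda$ over $R_i$. The element $v+s$ solves the same equation as $t$ and is transcendental over $K_i$. So $t\mapsto v+s$ embeds $K_{i+1}$ in $R_{i+1}$.

Thus $R_r$ contains $m$ independent first integrals. We show that this property passes from $R_{i+1}$ to $R_i$ when these fields differ. Let $H=\sum a_qs^q\in R_{i+1}$ be a first integral, written with nonzero coefficients. Then
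$$
dH=\sum_q a_qs^q\Big(\frac{da_q}{a_q}+q\lambda\Big)=\sum_q a_qs^q\,dG_q
$$
for some $G_q\in R_i$, since the forms in parentheses are closed and $R_i$ is full. Comparing coefficients in $dH\wedge\Omega=0$ shows that each $G_q$ is a first integral.

Fix a maximal independent family of first integrals in $R_i$. Their differentials span every $dG_q$ over $R_i$, and hence span $dH$ over $R_{i+1}$. This holds for every first integral $H\in R_{i+1}$, so the family has at least $m$ members.

By descending induction, $R$ contains independent first integrals $H_1,\dots,H_m$.

### Step 3. Descend the multiplier

Complete $dH_1,\dots,dH_m$ to a basis of the 1-forms over $R$. The relations $dH_i\wedge\Omega=0$ then show that
$$dH_1\wedge\dots\wedge dH_m=M\Omega$$
for some $M\in R^*$. The left side is closed, so $\alpha=dM/M$ satisfies
$$
d\Omega+\alpha\wedge\Omega=0. \tag{3}
$$

For a differential field $F$, let $\Lambda(F)$ be the $\mathbb Q$-span of the forms obstructed over $F$ and the forms $da/a$ with $a\in F^*$. All its elements are closed. We have just found a solution of (3) in $\Lambda(R)$. Let $\nu$ be the least index such that $\Lambda(F_\nu)$ contains a solution $\alpha$ of (3).

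*The index $\nu$ is not a limit.* The membership $\alpha\in\Lambda(F_\nu)$ is witnessed by finitely many elements $a$ and finitely many unsolvable equations. If $\nu$ were a limit, these would all be defined over an earlier field, and the equations would be unsolvable there too.

*The index $\nu$ is not a successor.* Otherwise $F_\nu=F'$ is a series field over its predecessor $F$, and $\lambda\in\Lambda(F)$ by $(*)$. Taking the coefficient of $t^0$ maps $\Lambda(F')$ into $\Lambda(F)$:

- If $\theta$ is obstructed over $F'$, then $\theta_0=(\theta_0-q\lambda)+q\lambda\in\Lambda(F)$, with $q$ given by Lemma 3.
- If $a\in F'$ has leading term $a_qt^q$, then $(da/a)_0=da_q/a_q+q\lambda\in\Lambda(F)$ by (2).

Since $\Omega$ is defined over $K$, the form $\alpha_0\in\Lambda(F)$ also satisfies (3). This contradicts minimality.

Hence $\nu=0$, and (3) has a closed solution over $\overline K$. The average of its Galois conjugates is a closed solution over $K$.

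### Step 4. Integrate

It remains to show that every closed 1-form $\alpha=\sum A_i\,dx_i$ over $K$ can be written
$$
\alpha=dg+\sum_j c_j\frac{df_j}{f_j},\qquad g\in K,\ f_j\in K^*,\ c_j\in\mathbb C. \tag{4}
$$
For then $J=e^g\prod f_j^{c_j}$ satisfies $dJ=J\alpha$, and (3) says that $d(J\Omega)=0$.

We use induction on $n$, the case $n=0$ being trivial. Put $k=\mathbb C(x_1,\dots,x_{n-1})$. Over a finite Galois extension $k'$ of $k$, partial fractions give
$$
A_n=\partial_nh+\sum_j\frac{c_j}{x_n-b_j},
$$
with $h\in k'(x_n)$, $c_j\in k'$, and distinct $b_j\in k'$. For $i<n$, closedness gives
$$
\partial_nA_i=\partial_iA_n=\partial_n\Big(\partial_ih-\sum_j\frac{c_j\,\partial_ib_j}{x_n-b_j}\Big)+\sum_j\frac{\partial_ic_j}{x_n-b_j}.
$$
The $x_n$-derivative of a rational function has no residues, so $\partial_ic_j=0$ for all $i$. The same holds for the conjugates of $c_j$. Hence the minimal polynomial of $c_j$ over $k$ has coefficients in $\mathbb C$, and $c_j\in\mathbb C$.

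Let $\beta$ be the average over $\operatorname{Gal}(k'/k)$ of
$$dh+\sum_j c_j\frac{d(x_n-b_j)}{x_n-b_j}.$$
Then $\beta$ has the shape (4), with $f_j$ the norm of $x_n-b_j$, and its $dx_n$-coefficient is $A_n$. So $\alpha-\beta$ is closed and has no $dx_n$ term. Its coefficients are therefore independent of $x_n$, and the induction hypothesis applies. This proves Theorem 1. ∎

## 4. Two examples

In this section $K=\mathbb C(x,y,z)$, and the subscripts $x,y,z$ denote partial derivatives.

**Lemma 4.** *Let $X=r\partial_x+(1+ay)\partial_y$, where $(r,a)$ is $(x,\,x-z)$ or $(1,\,z-x^2)$. If $B\in\overline K$ satisfies $XB=\kappa B$ with $\kappa\in\mathbb C[x,z]$, then $B_y=0$.*

*Proof.* The elementary symmetric functions of the conjugates of $B$ satisfy equations of the same type. So it suffices to treat $B\in K^*$.

If $B_y\neq0$, then $B$ has a zero or pole, of order $\ell\ne0$, at some $y=b\in\overline{\mathbb C(x,z)}$. The residue of $XB/B=\kappa$ there is $\ell(1+ab-rb_x)$. Hence
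$$rb_x=1+ab.$$
Averaging over conjugates gives a solution $b\in\mathbb C(z)(x)$.

This solution has no pole where $r\neq0$. When $r=x$, a pole of order $j$ at $x=0$ would force $z=j$, which is absurd. So $b$ is a polynomial in $x$. It is nonzero, and then the right side has larger degree than the left, a contradiction. ∎

### A Liouvillian multiplier is not enough

**Proposition 5.** *The vector field $X=x\partial_x+(1+(x-z)y)\partial_y$ has the Liouvillian Jacobi multiplier $M=x^{z-1}e^{-x}$, but no Darboux Jacobi multiplier.*

*Proof.* We have $XM/M=z-1-x=-\operatorname{div}X$, so $M$ is a multiplier.

A Darboux multiplier $J$ would give a closed rational form $dJ/J=A\,dx+B\,dy+C\,dz$ with
$$
xA+(1+(x-z)y)B=z-1-x.
$$
Differentiating in $y$ and using $A_y=B_x$ gives $XB=(z-x)B$.

If $B\ne0$, Lemma 4 yields $B_x/B=z/x-1$. This is impossible, because the logarithmic derivative of a rational function vanishes at $x=\infty$. So $B=0$ and $A=(z-1)/x-1$. Then $C_x=A_z=1/x$, which is impossible for rational $C$. ∎

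In this example
$$\frac{dM}M=\log x\,dz+\Big(\frac{z-1}{x}-1\Big)dx$$
has degree one in $t=\log x$. Case (c) in the proof of [7, Lemma 2.1] assumes that this degree is at most zero, on the ground that the form is a logarithmic derivative. That is justified only when $M$ lies in the current field of the tower. Steps 1 and 2 above avoid the problem by using the first integrals themselves.

### Darboux multipliers do not imply Liouvillian integrability

**Proposition 6.** *Put $p=x^2-z$, $X=\partial_x+(1-py)\partial_y$ and $J=\exp(x^3/3-xz)$. Then $J$ and $zJ$ are independent Darboux Jacobi multipliers of $X$. However, every Liouvillian first integral $G$ of $X$ has $G_x=G_y=0$, so no two are independent.*

*Proof.* The first claim follows from $XJ=pJ=-J\operatorname{div}X$, $Xz=0$ and $dJ\wedge dz\neq0$.

Let $E_0$ be the series field of $dJ=J(p\,dx-x\,dz)$ over $\overline K$. Any Liouvillian extension embeds in the top of a tower of series fields $E_0\subset\dots\subset E_r$, each with $\lambda=0$ or $\mu=0$: send each transcendental generator to a new series variable. Since $XG=G_y=0$ implies $G_x=0$, it suffices to prove, for each $i$:

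$(S_i)$ $\quad$ every first integral of $X$ in $E_i$ is killed by $\partial_y$.

*(a) No $E_i$ contains a solution of $u_z+u^2=z$.*

A solution in a series field has degree at most zero, since otherwise $u^2$ dominates. Its constant term is then also a solution. So we would obtain a solution in $\overline K$.

Fixing generic values of $x$ and $y$ gives an algebraic function $u(z)$ that solves the equation. Locally $u=w'/w$ with $w''=zw$, and such a $w$ is entire. Thus $u$ is algebraic and meromorphic on $\mathbb C$, hence rational. But for rational $u$, the degree of $u'+u^2$ in $z$ is either even or at most zero, so it is not $1$.

*(b) Assume $(S_i)$. If $\omega=A\,dx+B\,dy+C\,dz$ is a closed form over $E_i$ with $\omega(X)=0$, then $B=0$.*

Differentiating $A+(1-py)B=0$ and using closedness gives
$$
XB=pB,\qquad XC=-yB,\qquad X(C_z)=-2yB_z.
$$
Suppose $B\neq0$. Then $w=J/B$ is a first integral, so $w_x=w_y=0$. Put
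$$f=2w_zC+wC_z+(1-py)J.$$
Using $wB=J$, $J_z=-xJ$ and $C_y=B_z$, we compute
$$
Xf=-2y(wB)_z-2xyJ=0,
$$
$$
f_y=2w_zB_z+wB_{zz}-pJ=(zw-w_{zz})B.
$$
By $(S_i)$ we have $f_y=0$, so $w_{zz}=zw$. Then $u=w_z/w$ contradicts (a).

*(c) Induction on $i$.*

If $\sum a_qJ^q\in E_0$ is a first integral, then $Xa_q=-qp\,a_q$ for each $q$. So Lemma 4 gives $(S_0)$.

Assume $(S_i)$, and let $G=\sum a_qt^q\in E_{i+1}\setminus E_i$ be a first integral.

Suppose $dt=t\lambda$. Each nonzero term $a_qt^q$ is then a first integral. Its logarithmic differential is a closed form over $E_i$, so (b) shows that $\partial_y$ kills the term. Hence $G_y=0$.

Suppose $dt=\mu$, and let $q$ be the largest nonzero exponent in $G$. The coefficients of $t^q$ and $t^{q-1}$ in $XG=0$ give
$$Xa_q=0,\qquad Xa_{q-1}+qa_q\,Xt=0.$$
So $s=t+a_{q-1}/(qa_q)$ is a first integral. Since $ds$ is a closed form over $E_i$, (b) gives $s_y=0$. Now expand $G$ in powers of $s$. The coefficients are first integrals in $E_i$, so $(S_i)$ gives $G_y=0$. ∎

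Thus [7, Theorem 1.1] fails for $n=3$. Its proof integrates along the level sets of the known first integrals. Here that produces the first integral $yJ-\int J\,dx$, an incomplete Airy integral with parameter $z$, which is not Liouvillian.

Admitting such integrals with parameters into the definition would make Corollary 2 false instead. The vector field of Proposition 5 has the independent first integrals $z$ and $yx^ze^{-x}-\int x^{z-1}e^{-x}\,dx$.
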